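# The $g\ell(m|n)$ and $q(N)$ R-operators as integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the kernel of the general rational R-operator with $g\ell(m|n)$ symmetry for all $m$ and $n$. For generic weights, the second order equations for the kernel are equivalent to a first order system with one equation per coordinate. Its only solution is an explicit product of powers of functions of four flags. The kernel arises from an integral over the supergroup. With a parity twist, this integral also works for the queer superalgebra $q(N)$. There it solves the Yang-Baxter equation on generic lowest weight modules, with non-additive spectral parameters.

**Contents.** 1 Introduction. 2 $g\ell(m|n)$- and $q(N)$-invariant R-matrix. 3 The operator $\mathbb R$ as integral operator. 4 The kernel of the $g\ell(m|n)$ operator. 5 Conclusions. Appendices A and B.

## 1 Introduction

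Spin chains with infinite dimensional site spaces describe the scale dependence of composite operators in gauge theories. Their basic ingredient is the R-operator on a product of two arbitrary lowest weight modules.

Derkachov, Karakhanyan and Kirschner [1] obtained its integral kernel for $s\ell(2)$ and $s\ell(2|1)$. They noticed that the second order equations for the kernel reduce to first order ones, and suggested that this should persist for other symmetries.

Later work on generic modules took another route and wrote the R-operator as a composition of simpler operators. This was done for $s\ell(3)$ and $s\ell(2|1)$ by Derkachov [2], and for $s\ell(N)$ by Derkachov and Manashov [3, 4]. The formula closest to ours is Lemma 1 of [4]. There the coherent state kernel of a single factor contains one diagonal entry of a matrix analogous to the matrix $x$ below. For special families of modules, kernels are known from [5, 6] and unitary matrix integrals from [7].

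For the queer superalgebra, Nazarov [8] found the R-matrix on the vector representation, the Yangian and its evaluation homomorphism. Tensor products for $N=1$ were studied in [9]. We know of no published closed kernel for generic $g\ell(m|n)$ modules of higher rank, and of no published R-operator for generic $q(N)$ modules with $N>1$.

This paper has two main results.

1. The reduction and the closed kernel of [1] extend to every $g\ell(m|n)$ (Propositions 2 and 3). The kernel is formula (4.5).
2. For every $q(N)$ there is an explicit R-operator on generic lowest weight modules, and it satisfies the Yang-Baxter equation (Proposition 1).

Both rest on an integral over the supergroup, whose weight is modelled on the Gamma function of the cone of positive matrices [10]. The use of the triangular structure of the Lax matrix comes from [1, 3]. Deducing the Yang-Baxter equation from uniqueness of intertwiners is a standard argument.

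Section 2 fixes the modules and the defining relations. Section 3 solves these relations by the group integral. Section 4 derives the first order system and the kernel, and recovers the cases of [1]. Two asymptotic arguments are placed in the Appendices.

## 2 $g\ell(m|n)$- and $q(N)$-invariant R-matrix

### 2.1 The algebras and lowest weight modules

For an element $y=y^0+y^1$ of a superalgebra, split into even and odd parts, put $\bar y=y^0-y^1$. On matrices the bar acts entry by entry. We define *admissible* $N\times N$ matrices as follows.

- For $g\ell(m|n)$, let $N=m+n$ and fix a sequence $p_1,\dots,p_N$ of $m$ zeros and $n$ ones. The entry $(a,b)$ must have parity $p_a+p_b$. We put $e_a=(-1)^{p_a}$.
- For $q(N)$, every matrix is admissible, and the even and odd parts of an entry are independent coordinates. The usual $2N\times2N$ form of $X$ is $\begin{pmatrix}X^0&X^1\\X^1&X^0\end{pmatrix}$. We put $e_a=1$.

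The invertible admissible matrices with Grassmann entries form the supergroup $G=GL(m|n)$ or $Q(N)$. Let $G_+$ and $G_-$ be its upper and lower triangular subgroups, and $Z_\pm$ the unitriangular ones.

Let $\tau(X)$ be the even part of $\sum_aX_{aa}$. If the entries of $X$ supercommute with those of $Y$, then

$$\tau(XY)=\tau(Y\bar X),\qquad \tau(\bar X)=\tau(X).\tag{2.1}$$

Take $\lambda\in\mathbb C^N$. For a triangular matrix $B$ write $B_{aa}=s_a(1+\xi_a)$, with $s_a$ even and $\xi_a$ odd, and put

$$\chi_\lambda(B)=\prod_a s_a^{\lambda_a}(1+\xi_a\gamma_a).$$

For $q(N)$, the $\gamma_a$ are anticommuting odd Clifford generators with $\gamma_a^2=-\lambda_a$. This condition makes $\chi_\lambda$ multiplicative. For $g\ell(m|n)$ we have $\xi_a=0$ and put $\gamma_a=0$.

The module $V_\lambda$ consists of polynomials $\Phi(z)$, $z\in Z_-$, with values in $\mathbb C$ or in the Clifford algebra, respectively. We extend them by $\Phi(zB)=\chi_\lambda(B)^{-1}\Phi(z)$ for $B\in G_+$. The local action $\pi(g)\Phi(z)=\Phi(g^{-1}z)$ defines an admissible matrix of generators $E$ through $\pi(X)=\tau(XE)$. By (2.1),

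$$\pi(g)E\,\pi(g)^{-1}=g^{-1}E\,\bar g.\tag{2.2}$$

Define $D$ by $\tau(XD)\Phi(z)=-\partial_\epsilon\Phi(z+\epsilon zX)|_{\epsilon=0}$. Converting left derivatives into right derivatives gives

$$(E\Phi)(z)=z\,(D\Phi)\,\bar z^{-1}.\tag{2.3}$$

The matrix $D$ is upper triangular with diagonal $\Lambda_a=\lambda_a+\gamma_a$. For $a<b$, the homogeneous parts of $D_{ab}$ are vector fields, equal at $z=1$ to the corresponding parts of $-\partial/\partial z_{ba}$.

### 2.2 Yang-Baxter equation and general operator $\mathbb R$

Let $J=\mathrm{diag}(e_a)$ for $g\ell(m|n)$. For $q(N)$ let $J=\mathrm{diag}(1,-1)$ in the $2N\times 2N$ form. In both cases $JXJ=\bar X$.

The Lax matrix is $L(w)=w+EJ$. For $q(N)$ it is, up to conventions, the evaluation matrix of [8]. On $k$ sites,

$$L_1(w)\cdots L_k(w)=\sum_r w^{k-r}M_rJ^r,\qquad M_r=\sum_{j_1<\dots<j_r}E_{j_1}\bar E_{j_2}E_{j_3}\cdots .$$

The defining relation $L_1L_2\,\mathbb R=\mathbb R\,L_2L_1$ on $V_\lambda\otimes V_\mu$ reads

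$$(E_1+E_2)\,\mathbb R=\mathbb R\,(E_1+E_2),\qquad E_1\bar E_2\,\mathbb R=\mathbb R\,E_2\bar E_1.\tag{2.4}$$

For $q(N)$ with odd $N$, the operator $\mathbb R$ will be odd. Then (2.4) is imposed on $\eta\mathbb R$, where $\eta$ is an odd constant.

Spectral parameters enter through the shift $\lambda\to\lambda+ue$. The Yang-Baxter equation is

$$\mathbb R_{12}\mathbb R_{13}\mathbb R_{23}=\mathbb R_{23}\mathbb R_{13}\mathbb R_{12},\tag{2.5}$$

where site $j$ has weight $\lambda^{(j)}+u_je$. For $g\ell(m|n)$ the shift turns $L(w)$ into $L(w+u)$, so only the differences $u_i-u_j$ matter. For $q(N)$ this is not so.

### 2.3 Lowest weight vectors

Give $z_{ba}$ the degree $b-a$. The graded pieces are finite dimensional eigenspaces of a Cartan generator, so a solution of (2.4) preserves the degree. The entries $(M_r)_{ab}$ with $a<b$ lower the degree.

**Lemma.** *Fix any weights $\lambda^{(1)},\dots,\lambda^{(k)}$. Let $(u_1,\dots,u_k)$ lie outside a countable union of proper algebraic subsets. Then the only vectors of $\bigotimes_jV_{\lambda^{(j)}+u_je}$ killed by the homogeneous parts of all $(M_r)_{ab}$, $a<b$, are the constants.*

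The proof is in Appendix A. By induction on the degree, the Lemma implies that **an intertwiner which vanishes on the constants is zero**.

We now find how a solution acts on the constants. Primes will refer to the second site. By (2.3), the diagonal entries of $E_1+E_2$, $E_1\bar E_2$ and $E_2\bar E_1$ act on constants as $\Lambda_a+\Lambda'_a$, $\Lambda_a\bar\Lambda'_a$ and $\Lambda'_a\bar\Lambda_a$. For $q(N)$ their odd parts are $\sigma_a$, $\rho_a$ and $-\rho_a$, where

$$\sigma_a=\gamma_a+\gamma'_a,\qquad \rho_a=\mu_a\gamma_a-\lambda_a\gamma'_a .$$

For generic weights, the $\sigma_a$ and $\rho_a$ are $2N$ anticommuting invertible generators of the joint Clifford algebra. A monomial in them supercommutes with a generator exactly when it does not contain that generator.

Suppose a homogeneous solution of (2.4) acts on the constants by a Clifford element. By (2.4), this element supercommutes with every $\sigma_a$ and does so with the opposite sign with every $\rho_a$. It is therefore a multiple of

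$$r=\rho_1\rho_2\cdots\rho_N.\tag{2.6}$$

For $g\ell(m|n)$ we put $r=1$.

## 3 The operator $\mathbb R$ as integral operator

Let $dg$ be the two-sided invariant Berezin measure on $G$. When this measure is odd, we include the constant $\eta$ in it during calculations. Let $\mathcal P$ be the contour on which the even coordinates of $g$ form a positive definite Hermitian matrix $g^0$. For $g\ell(m|n)$ this matrix has two blocks, of sizes $m$ and $n$.

Let $\Pi$ be the operator that changes the sign of all odd coordinates. For $q(N)$ it also multiplies by $\prod_a\gamma_a\gamma'_a$. In both cases $\Pi E_j=\bar E_j\Pi$.

**Proposition 1.** *For $g\ell(m|n)$ and for $q(N)$, equations (2.4) have exactly one solution that is rational in $\lambda,\mu$ and acts on the constants as $r$. It satisfies the Yang-Baxter equation (2.5). For arbitrary $\lambda,\mu$ it is regular at $(\lambda+u_1e,\ \mu+u_2e)$ when $(u_1,u_2)$ avoids a countable union of algebraic curves. It is given by*

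$$\mathbb R=c^{-1}\,\widetilde{\mathbb R}\,\Pi,\qquad
[\widetilde{\mathbb R}\Psi](z_1,z_2)=\int_{\mathcal P}dg\;e^{-\tau(g)}\,\Psi(g^{-1}z_1,\ \bar g\,z_2).\tag{3.1}$$

*The integrand is to be expanded in powers of the coordinates of $z_1,z_2$. Any finite set of matrix elements converges on a non-empty open set of weights. The scalar $c$ is fixed by the action on constants and is not identically zero.*

### 3.1 The defining relations

This subsection uses only the local action of $G$ on the two spaces and the absence of boundary terms. We shall apply it later to a second contour.

Put $W(g)=\pi_1(g)\,\pi_2(\bar g)^{-1}$. Then $\widetilde{\mathbb R}=\int dg\,e^{-\tau(g)}W(g)$. Introduce also the matrix

$$\Omega=\int dg\,e^{-\tau(g)}\,g\,W(g).$$

Under $\delta g=Xg$ we have

$$\delta W=\pi_1(X)W-W\pi_2(\bar X),\qquad \delta\tau=\tau(Xg).$$

Under $\delta g=gX$ we have

$$\delta W=W\pi_1(X)-\pi_2(\bar X)W,\qquad \delta\tau=\tau(X\bar g).$$

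The measure is invariant under both variations, and $\pi_2(\bar X)=\tau(X\bar E_2)$. Hence

$$\Omega=E_1\widetilde{\mathbb R}-\widetilde{\mathbb R}\bar E_2,\qquad
\bar\Omega=\widetilde{\mathbb R}E_1-\bar E_2\widetilde{\mathbb R}.\tag{3.2}$$

Comparing the first equation with the bar of the second gives

$$(E_1+E_2)\widetilde{\mathbb R}=\widetilde{\mathbb R}(\bar E_1+\bar E_2).$$

Next, (2.2) says that $gWE_1=E_1\bar gW$, so $\Omega E_1=E_1\bar\Omega$. When (3.2) is inserted, the terms $E_1\widetilde{\mathbb R}E_1$ cancel and leave

$$E_1\bar E_2\,\widetilde{\mathbb R}=\widetilde{\mathbb R}\,\bar E_2E_1 .$$

Multiplying these two relations by $\Pi$ on the right shows that $\widetilde{\mathbb R}\Pi$ solves (2.4).

### 3.2 Convergence and normalisation

Let $\lambda,\mu$ range over a bounded set, fix $\alpha>\beta>0$, and make the shift

$$\lambda_a\to\lambda_a+\kappa^2\alpha,\qquad \mu_a\to\mu_a+\kappa^2\beta.\tag{3.3}$$

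Integrate over the odd coordinates of $g$. A Taylor coefficient of the integrand of (3.1) becomes

$$e^{-\mathrm{tr}\,g^0}\,(\det g^0)^{\kappa^2(\alpha-\beta)}$$

times a finite sum of products of entries of $g^0$ and powers of its principal minors. The exponents in this sum do not depend on $\kappa$.

On $\mathcal P$, a principal minor $\Delta$ of order $j$ obeys Fischer's inequality in the form

$$\det g^0\,(\mathrm{tr}\,g^0)^{j-N}\le\Delta\le(\mathrm{tr}\,g^0)^j.$$

For large $\kappa$ the integrand therefore vanishes to high order on the boundary of the cone, and it decays exponentially at infinity. So any finite set of matrix elements converges and obeys the relations of Section 3.1. In particular the degree is preserved, and polynomials are mapped to polynomials.

By Section 2.3, $\widetilde{\mathbb R}\Pi$ acts on the constants as $c\,r$ with a scalar $c$. Appendix B shows that $c\ne0$ for large $\kappa$.

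The entries $a<b$ of (2.4) express the action of the lowering operators on $\mathbb R\Psi$ through the values of $\mathbb R$ in lower degrees. By the Lemma, this finite linear system determines $\mathbb R\Psi$. Its coefficients are polynomial in the weights.

By induction, each matrix element of $c^{-1}\widetilde{\mathbb R}\Pi$ is a rational function, regular wherever the conclusion of the Lemma holds. Each matrix element of (2.4) holds on an open set of weights, and hence identically. Uniqueness also follows from the Lemma.

### 3.3 The Yang-Baxter equation

By (2.4), both sides of (2.5) intertwine $L_1L_2L_3$ with $L_3L_2L_1$. By the Lemma it is enough to compare them on the constants. For $g\ell(m|n)$ both act there as $1$.

For $q(N)$, collect the factors of (2.6) that carry the same index $a$. This produces the same sign on both sides. It remains to check

$$\rho_a^{12}\rho_a^{13}\rho_a^{23}=\rho_a^{23}\rho_a^{13}\rho_a^{12}.$$

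Here $\rho_a^{ij}$ is proportional to $\varphi_i-\varphi_j$, where $\varphi_j$ is the generator $\gamma_a$ of site $j$ divided by the $a$-th weight of that site. The three vectors are thus linearly dependent. In a Clifford algebra,

$$v_1v_2v_3-v_3v_2v_1=2\,v_1\wedge v_2\wedge v_3,$$

which vanishes for dependent vectors. This completes the proof of Proposition 1.

## 4 The kernel of the $g\ell(m|n)$ operator

In this section the algebra is $g\ell(m|n)$ and $F=EJ$.

A local function on $G$ has *weight* $(\lambda,\pm)$ if $\Phi(gB)=\chi_\lambda(B)^{-1}\Phi(g)$ for $B\in G_\pm$. The calculation leading to (2.3) gives the following property.

**(T)** The matrix $g^{-1}(F\Phi)(g)\,g=(D\Phi)J$ is upper triangular for the sign $+$ and lower triangular for the sign $-$. Its diagonal is $e_a\lambda_a\Phi$. Its off-diagonal entries give all first derivatives of $\Phi$ along the flag supermanifold $G/G_\pm$.

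Densities on $G/G_\pm$ have weight $(\pm\delta,\pm)$, where

$$\delta_a=\sum_{b>a}e_ae_b-\sum_{b<a}e_ae_b .$$

We place the first module on $G/G_+$ and the second on $G/G_-$, and write

$$[\mathbb R\Psi](g_1,g_2)=\int K(g_1,g_2,g_3,g_4)\,\Psi(g_3,g_4).$$

The weights of $K$ at the four points are

$$(\lambda,+),\qquad(\mu,-),\qquad(\delta-\lambda,+),\qquad(-\delta-\mu,-).$$

Integration by parts turns (2.4) into

$$(F_1+F_2+F_3+F_4)K=0,\qquad F_1F_2K=F_4F_3K.\tag{4.1}$$

Introduce the Gauss decompositions

$$g_4^{-1}g_1=l\,d\,v,\qquad g_2^{-1}g_3=l'd'v',\tag{4.2}$$

with $l,l'\in Z_-$, $v,v'\in Z_+$ and $d,d'$ diagonal. Put

$$h=g_1v^{-1},\qquad h'=g_3v'^{-1},\qquad x=h'^{-1}h,\qquad \nu=\lambda-\mu-\delta.\tag{4.3}$$

Then $h\in g_1G_+\cap g_4G_-$ and $h'\in g_3G_+\cap g_2G_-$. So $h$ is a frame adapted to the flags 1 and 4, and $h'$ to the flags 3 and 2. Four flags are in *general position* if (4.2) exists and all $x_{aa}$ are invertible.

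**Proposition 2.** *Suppose that $e_a\lambda_a-e_b\lambda_b$ and $e_a\mu_a-e_b\mu_b$ are not integers for $a\neq b$. Near a point in general position, the second order system (4.1) is equivalent to the first order system*

$$(F_1+F_4)K=\mathcal G K,\qquad (F_2+F_3)K=-\mathcal GK,\qquad
\mathcal G=h\;\mathrm{diag}\Big(\frac{e_a\nu_a}{x_{aa}}\Big)\,h'^{-1}.\tag{4.4}$$

*Its only solution, up to a constant factor, is*

$$K=\prod_{a=1}^{m+n}(d'_a)^{\mu_a}\;d_a^{-\mu_a-\delta_a}\;x_{aa}^{-\nu_a}.\tag{4.5}$$

*The function (4.5) solves (4.1) for all weights.*

### 4.1 Differential equations

Let $K$ solve (4.1), and put

$$\Omega=(F_1+F_4)K=-(F_2+F_3)K.$$

Write $\Omega\overleftarrow F$ for the matrix product in which $F$ stands on the right but acts on $\Omega$, with the usual sign rule. Entries of $F_i$ at different points supercommute, and

$$F_1F_2-F_4F_3=F_1(F_2+F_3)-(F_1+F_4)F_3=(F_1+F_4)F_2-F_4(F_2+F_3).$$

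So the second equation of (4.1) takes either of the forms

$$F_1\Omega+\Omega\overleftarrow F_3=0,\qquad F_4\Omega+\Omega\overleftarrow F_2=0.\tag{4.6}$$

Use local coordinates $g_i=g_i^{\circ}z_i$, with $z_i\in Z_-$ and $g_i^\circ$ constant, for $i=1,3$. Substitute $\Omega=g_1\Omega'g_3^{-1}$. By (T) and the Leibniz rule, the first equation becomes

$$(D_1J+S_1)\,\Omega'+\Omega'\,\big(\overleftarrow D_3J+S_3\big)=0.$$

The matrices $S_1$ and $S_3$ come from differentiating $g_1$ and $g_3^{-1}$. They are diagonal with integer entries. Indeed, under the vector field $D_{ab}$ the matrix $z^{-1}\delta z$ has a single non-zero entry, equal to $\pm1$, in position $(b,a)$.

Both operator matrices are upper triangular. Take $a>b$ and suppose that $\Omega'_{ij}=0$ whenever $i-j>a-b$. The $(a,b)$ entry of the equation is then

$$(e_a\lambda_a-e_b\lambda_b+\text{integer})\,\Omega'_{ab}=0.$$

Descending induction on $a-b$ shows that $g_1^{-1}\Omega g_3$ is upper triangular. In the same way, the second equation of (4.6) and the condition on $\mu$ show that $g_4^{-1}\Omega g_2$ is lower triangular.

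Hence $t=h^{-1}\Omega h'$ is both upper and lower triangular, that is, diagonal. To find it, note that

$$t\,x=h^{-1}\Omega h=h^{-1}(F_1K)h+h^{-1}(F_4K)h .$$

By (T), the diagonal of the right side is $e_a(\lambda_a-\delta_a-\mu_a)K$. So $t_a=e_a\nu_aK/x_{aa}$, which is (4.4).

By (T), the strictly upper and strictly lower parts of $h^{-1}\Omega h$ contain all first derivatives at the points 1 and 4, respectively. The matrix $h'^{-1}\Omega h'$ does the same for the points 3 and 2. Thus (4.4) prescribes every first derivative of $K$ as a given function times $K$. Its solution is therefore unique up to a factor.

To finish the proof of Proposition 2, it remains to show that (4.5) solves (4.1).

### 4.2 Solution of the system of differential equations

Formula (4.5) has the required weights. For example, let $g_1\to g_1B$, where $B\in G_+$ has diagonal $s$. Then $d\to ds$ and $x\to xs$, which multiplies $K$ by $\prod_a s_a^{-\lambda_a}$. The other three points are checked in the same way.

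We apply Section 3.1 to a real contour. Let $g_1,g_2$ be real and close to $1$. Let $\Psi$ be a smooth function of two real flags, supported close to $(1,1)$. Then

$$[\widetilde{\mathbb R}\Pi\Psi](g_1,g_2)=\int dg\,e^{-\tau(g)}\,\Psi(\bar g^{-1}\bar g_1,\ g\bar g_2).$$

We integrate over the matrices

$$g=h\,t\,\bar h'^{-1},\qquad h=g_1n_+,\qquad h'=g_2n_-,\tag{4.7}$$

with real $n_\pm\in Z_\pm$ and positive diagonal $t$. These are Gauss coordinates for $g_1^{-1}g\bar g_2$, so up to sign

$$dg=dn_+\,dn_-\prod_a t_a^{-\delta_a-1}dt_a .$$

By (2.1), $\tau(g)=\tau(h'^{-1}ht)=\sum_ax_{aa}t_a$. By homogeneity,

$$\Psi(\bar g^{-1}\bar g_1,\ g\bar g_2)=\Psi(h',h)\prod_a t_a^{\lambda_a-\mu_a}.$$

On the support, the numerical part of $x_{aa}$ is positive. For large $\mathrm{Re}\,\nu_a$ the integral converges and produces no boundary terms. It equals

$$\int dn_+dn_-\,\Psi(h',h)\prod_a\int_0^\infty dt_a\,t_a^{\nu_a-1}e^{-x_{aa}t_a}
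=\prod_a\Gamma(\nu_a)\int dn_+dn_-\,\Psi(h',h)\prod_ax_{aa}^{-\nu_a}.\tag{4.8}$$

For $g_3=h'$ and $g_4=h$ we have $d=d'=1$. So the last integral is exactly $\int K\Psi$, with $K$ given by (4.5).

By Section 3.1 this operator obeys (2.4) on all such test functions. Hence $K$ obeys (4.1) on a real open set. By analyticity it does so at all points in general position and for all weights. Proposition 2 is proved.

### 4.3 The integral representation

We now show that $K$ represents the operator of Proposition 1 on polynomials.

Let $\mathsf w$ be the permutation matrix that reverses the order of the even indices and, separately, that of the odd indices. Use the coordinates $g_{1,3}=z_{1,3}\in Z_-$ and $g_{2,4}=z_{2,4}\mathsf w$, with $z_{2,4}\in \mathsf wZ_+\mathsf w^{-1}$.

If the sequence $p$ is palindromic, then $\mathsf wZ_+\mathsf w^{-1}=Z_-$. The second module is then the module of Section 2.1 with the reversed weight. Such a sequence exists whenever $mn$ is even.

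For other $p$, the second module is built on an ordering of the indices that differs from the standard one only on pairs of opposite parity. For generic weights it is simple, and odd reflections [11, Ch. 1] identify it with a module of Section 2.1. So $\mathbb R$ is defined in this case too.

**Proposition 3.** *Let the weights and the even coordinates of $z_1,z_2$ be algebraically independent over $\mathbb Q$. Let $U$ be the affine variety of the even coordinates of $z_3,z_4$ in general position. There is a compact cycle $C$ in $U$, with coefficients in the local system defined by $K$, such that*

$$[\mathbb R\Psi](z_1,z_2)=\int_C dz_3\,dz_4\;K\,\Psi(z_3,z_4)$$

*for every polynomial $\Psi$. The odd coordinates are integrated in the sense of Berezin.*

The proof has three steps.

*Step 1.* For every $p$, the integral (3.1) converges as in Section 3.2. It is a multiple of $\mathbb R$ by Section 3.1 and the Lemma.

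After the shift (3.3), the large part of its exponent is

$$\kappa^2(\alpha-\beta)\log\det g^0-\mathrm{tr}\,g^0.$$

This does not depend on $z_1,z_2$, and it has the non-degenerate critical point $g^0=\kappa^2(\alpha-\beta)\cdot1$. Expand the integral at this point as a formal series in $1/\kappa$. Its coefficients are polynomials in $z_1,z_2$. The series equals $\mathbb R\Psi$ times a scalar series independent of $\Psi$, $z_1$ and $z_2$. The scalar series is non-zero by Appendix B.

*Step 2.* For generic $z_1,z_2$, the critical point lies in the complexified chart (4.7). It sits where the even coordinates satisfy $z_3=z_1$ and $z_4=z_2$, and there $x=1$.

Saddle point series are invariant under changes of variables and vanish on total derivatives. After the change $t_a\to t_a/x_{aa}$, the integrand of (4.8) is a function of $t$ times $K\Psi$. Therefore the saddle point series of $\int K\Psi$ equals $\mathbb R\Psi$ times a non-zero scalar series independent of $\Psi$.

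*Step 3.* Integrate $K\Psi$ over the odd coordinates of $z_3,z_4$, and expand in those of $z_1,z_2$. Each coefficient has the form $K_0\omega$. Here $K_0$ is $K$ with all odd coordinates set to zero, and $\omega$ is a regular top form on $U$. Assign to $\omega$ the corresponding coefficient $f(\omega)$ of $[\mathbb R\Psi](z_1,z_2)$.

Suppose that $\sum_sc_sK_0\omega_s=d(K_0\zeta)$ for a regular form $\zeta$. All data are defined over the field generated by the weights and the even coordinates of $z_1,z_2$. By linear algebra, such relations are spanned by relations over this field. By algebraic independence, the latter are identities in those variables.

Apply the shift (3.3) to such an identity and take saddle point series. Step 2 gives $\sum_sc_sf(\omega_s)=0$. Hence $f$ extends to a linear functional on the top algebraic de Rham cohomology of $U$ twisted by $K_0$.

The connection defined by $K_0$ has regular singularities. By Deligne's comparison theorem [12, II.6.2], its algebraic de Rham cohomology equals the cohomology of the associated local system. It is therefore dual, through integration, to the twisted homology with compact supports. So $f$ is integration over a cycle $C$, which proves Proposition 3.

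### 4.4 The cases $s\ell(2)$ and $s\ell(2|1)$

For $N=2$ and $n=0$, identify $z_i$ with its lower left entry and put $z_{ij}=z_i-z_j$. Then $\delta=(1,-1)$, and (4.2), (4.3) give

$$d=(z_{14},\,-z_{14}^{-1}),\qquad d'=(z_{32},\,-z_{32}^{-1}),\qquad x_{11}=\frac{z_{12}}{z_{32}},\qquad x_{22}=\frac{z_{34}}{z_{14}}.$$

With $\lambda=(\ell_1-u,\,-\ell_1-u)$ and $\mu=(-\ell_2,\,\ell_2)$, formula (4.5) becomes

$$K\propto z_{12}^{\,u-\ell_1-\ell_2+1}\,z_{14}^{\,\ell_2-\ell_1-u-1}\,z_{32}^{\,\ell_1-\ell_2-u-1}\,z_{34}^{\,u+\ell_1+\ell_2-1}.$$

This is the $s\ell(2)$ kernel of [1].

For $s\ell(2|1)$ take $p=(0,1,0)$, so that $\delta=0$. Let the entries of $z$ in positions $(2,1)$, $(3,2)$, $(3,1)$ be $-\bar\theta$, $-\theta$, $z+\frac12\theta\bar\theta$, where $\theta$ and $\bar\theta$ are the two odd variables of [1]. Put

$$\lambda=(b_1+\ell_1-u,\ \ u-2b_1,\ \ b_1-\ell_1-u),\qquad \mu=(b_2-\ell_2,\ \ -2b_2,\ \ b_2+\ell_2).$$

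Then (4.1) is the system solved in [1], and by uniqueness (4.5) is the kernel found there. With $\mathrm u=u+b_2-b_1$, the exponents of $x_{11},x_{22},x_{33}$ are

$$\mathrm u-\ell_1-\ell_2,\qquad -(\mathrm u+b_2-b_1),\qquad \mathrm u+\ell_1+\ell_2.$$

In the notation of [1] these are $a$, $-(A+B)$ and $d$.

## 5 Conclusions

The reduction to first order found in [1] holds for every $g\ell(m|n)$. The second order equation forces the matrix $\Omega$ to map flag 3 to flag 1 and flag 2 to flag 4. This leaves only $m+n$ unknown entries, and the weights fix them. The resulting kernel (4.5) has the same form in every rank.

The integral (3.1) also gives a solution of the Yang-Baxter equation for every $q(N)$. This solution has the parity of $N$ and depends on the two spectral parameters separately.

Two points are left open. The contour is explicit in the group variables, but in the flag variables Proposition 3 proves only its existence, and only at very general points. Also, we have not derived the analogue of (4.4) for $q(N)$.

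## Appendix A

We prove the Lemma. Put $u_j=\kappa^2c_j$, with the numbers $c_j^2$ distinct and non-zero. Rescale every coordinate as $z_{ba}\to z_{ba}/\kappa$ and every Clifford generator as $\gamma\to\kappa\gamma$. By (2.3),

$$E_j=\kappa^2c_j\,\mathrm{diag}(e_a)+\kappa Y_j+O(1).$$

The multiplicative part of (2.3) is lower triangular. So for $a<b$, the homogeneous parts of $(Y_j)_{ab}$ are those of $-\partial/\partial z^{(j)}_{ba}$.

For $a<b$, the operators $\kappa^{1-2r}(M_r)_{ab}$ are therefore polynomial in $1/\kappa$. Take their even parts ($\varepsilon=1$) or their odd parts ($\varepsilon=-1$). As $\kappa\to\infty$,

$$\sum_{r\ge1}w^{k-r}\kappa^{1-2r}(M_r)_{ab}\ \longrightarrow\ -\sum_{j=1}^kq_j(w)\,\frac{\partial}{\partial z^{(j)}_{ba}},$$

where

$$q_j(w)=\prod_{i<j}(w+\varepsilon e_ac_i)\prod_{i>j}(w+e_bc_i).$$

The polynomials $q_j$ are linearly independent. At $w=-\varepsilon e_ac_1$ only $q_1$ is non-zero, so it drops out of any linear relation. One then divides by $w+\varepsilon e_ac_1$ and repeats the argument.

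The limiting operators thus span all partial derivatives, and their common kernel consists of the constants. Hence, on each graded piece of positive degree, some maximal minor of the lowering operators is a non-zero polynomial in $u_1,\dots,u_k$. The zero sets of these polynomials are the exceptional subsets in the Lemma.

## Appendix B

We show that the matrix element of $\widetilde{\mathbb R}$ between constants is non-zero for large $\kappa$ in (3.3). It equals

$$I=\int_{\mathcal P}dg\;e^{-\tau(g)}\,\chi_\lambda(T)\,\chi_\mu(T')^{-1},$$

where $T$ and $T'$ are the diagonal matrices defined by $g\in Z_+TZ_-$ and $\bar g\in Z_-T'Z_+$.

Put $g=\kappa^2(\alpha-\beta)(1+y/\kappa)$. Apart from the common scalar factor,

$$T_a=1+\frac{y_{aa}}\kappa-\frac1{\kappa^2}\sum_{b>a}y_{ab}y_{ba}+O(\kappa^{-3}),$$

$$T'_a=1+\frac{\bar y_{aa}}\kappa-\frac1{\kappa^2}\sum_{b<a}\bar y_{ab}\bar y_{ba}+O(\kappa^{-3}).$$

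The terms of order $\kappa$ in the exponent cancel. Write $\gamma=\kappa\hat\gamma$, so that $\hat\gamma_a^2\to-\alpha$ and $\hat\gamma_a'^{\,2}\to-\beta$. After removal of a non-zero scalar, the integrand tends to

$$\exp\Big(-\frac{\alpha-\beta}2\,\mathrm{tr}\,(y^0)^2-(\alpha+\beta)\sum_{a<b}y^1_{ab}y^1_{ba}\Big)\prod_a\Big(1+y^1_{aa}(\hat\gamma_a+\hat\gamma'_a)\Big).$$

The last product is absent for $g\ell(m|n)$.

Laplace's method applies. The function $(\alpha-\beta)\log\det-\mathrm{tr}$ is strictly concave on $\mathcal P$, and the estimates of Section 3.2 control the remaining factors.

The Gaussian integral over Hermitian $y^0$ is non-zero. The odd integral gives a power of $\alpha+\beta$. For $q(N)$ it also gives the factor $\prod_a(\hat\gamma_a+\hat\gamma'_a)\neq0$. So the leading term of $I$ does not vanish.

In Section 4.3, a pair of indices of opposite parity may be ordered differently in the two modules. For such a pair the same calculation gives $\alpha-\beta$ in place of $\alpha+\beta$, and the conclusion is unchanged.
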